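\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wt}{\widetilde}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short proof of one-connectivity and finiteness]{A short proof of one-connectivity and finiteness for Hamiltonian $S^1$-manifolds with minimal fixed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider compact Hamiltonian $S^1$-manifolds $M$ with two fixed components $X$ and $Y$ such that $\dim(X)+\dim(Y)+2=\dim(M)$. Li, Olbermann and Stanley proved that $M$, $X$ and $Y$ are simply connected, and that each dimension contains only finitely many equivariant diffeomorphism types of effective actions of this kind. We give short proofs of both results. The first comes from the Thom isomorphism in the universal cover. The second comes from a single statement about free circle manifolds with prescribed boundary, which needs only ordinary simply connected surgery.
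\end{abstract}

\maketitle

\section{Introduction}

A circle action on a closed manifold ties the topology of the manifold to that of the fixed set. For a Hamiltonian action the tie is especially close, since the moment map is a Morse--Bott function whose critical points are the fixed points. It is therefore natural to ask how many Hamiltonian $S^1$-manifolds there are when the fixed set is as small as possible.

Complete classifications are known when the group is large compared with the manifold, for instance for toric manifolds \cite{D} and for circle actions in dimension four \cite{Kar}. In higher dimensions, Tolman \cite{To} proposed the study of circle actions on manifolds with minimal even Betti numbers, as a symplectic counterpart of Petrie's conjecture. Hausmann and Holm \cite{HH} studied actions with two fixed components. The two directions meet in the following setting.

\begin{assumption}\label{ass}
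The circle acts effectively, with moment map $\phi$, on a compact symplectic manifold $(M,\omega)$ of dimension $2n$. The fixed set has exactly two components $X$ and $Y$, of dimensions $2i$ and $2j$, and $i+j+1=n$.
\end{assumption}

Li and Tolman \cite{LT} computed the cohomology rings and Chern classes of these manifolds. Starting from that computation, Li, Olbermann and Stanley \cite{LOS} proved the three theorems below.

\begin{theorem}\label{one}
If Assumption~\ref{ass} holds, then $M$, $X$ and $Y$ are simply connected.
\end{theorem}

\begin{theorem}\label{two}
If Assumption~\ref{ass} holds, then $X$ and $Y$ are homotopy complex projective spaces with standard Pontryagin classes. If the action is semifree, the same is true of $M$.
\end{theorem}

\begin{theorem}\label{three}
For every $n$, the $2n$-dimensional manifolds satisfying Assumption~\ref{ass} fall into finitely many $S^1$-equivariant diffeomorphism classes.
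\end{theorem}

In \cite{LOS}, Theorem~\ref{one} is derived from the Duistermaat--Heckman theorem and the topology of weighted projective spaces. Theorem~\ref{three} is reduced there to the finiteness of an equivariant pseudo-isotopy group, which is proved by three different arguments. For semifree actions with $n>3$, the argument follows K.~Wang \cite{Wa}. For non-semifree actions with $n>3$, it uses the isovariant surgery theory of Browder and Quinn \cite{BQ} and a construction of transverse linear isovariant homotopies. For $n=3$, it uses Kreck's pseudo-isotopy theorem for $4$-manifolds and an extension of that theorem to a manifold with boundary.

In this paper we prove all three theorems, in all dimensions, without any of these tools. Like \cite{LOS}, we start from \cite{LT}. No result of \cite{LOS} is used. The low-dimensional uniqueness statements in the appendix of \cite{LOS} are separate results, and we do not treat them.

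\section{On the proofs}\label{outline}

We recall the two models and the theorem of Li and Tolman, and then describe the argument. Manifolds and actions are smooth, and (co)homology has integer coefficients. We write $D(E)$ and $S(E)$ for the disk and sphere bundles of a Hermitian bundle $E$.

\begin{example}[A]
Multiplication of $j+1$ of the homogeneous coordinates by $\lambda\in S^1$ is a semifree action on $\CP^n$, with fixed set $\CP^i\sqcup\CP^j$.
\end{example}

\begin{example}[B]
For $n=2i+1\geq 3$, scalar multiplication on the second factor of $\R\times\C^{i+1}$ induces an action on the Grassmannian $\wt G_2(\R^{n+2})$ of oriented planes. It fixes two copies of $\CP^i$, and $\Z_2$ fixes the submanifold $\wt G_2(\R^{n+1})$.
\end{example}

Choose an invariant compatible almost complex structure on $M$. The normal bundles $N_X$ and $N_Y$ become equivariant Hermitian bundles, of ranks $j+1$ and $i+1$. We take $X$ to be the minimum of $\phi$.

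\begin{theorem}[{\cite[Theorems 1 and 2, Proposition 3.2]{LT}}]\label{LT}
Under Assumption~\ref{ass},
\begin{align*}
H^*(X)&=\Z[u]/(u^{i+1}), & c(X)&=(1+u)^{i+1},\\
H^*(Y)&=\Z[v]/(v^{j+1}), & c(Y)&=(1+v)^{j+1},
\end{align*}
where $u$ and $v$ are positive multiples of $[\omega|_X]$ and $[\omega|_Y]$. Moreover, one of the following holds, with $\deg x=2$ and $\deg y=n+1$.

{\bf (A)} The action is semifree, $H^*(M)=\Z[x]/(x^{n+1})$ and $c(M)=(1+x)^{n+1}$. Also $c(N_X)=(1+u)^{j+1}$ and $c(N_Y)=(1+v)^{i+1}$.

{\bf (B)} We have $i=j\geq1$ and $H^*(M)=\Z[x,y]/(x^{j+1}-2y,\,y^2)$. The only nontrivial finite stabilizer is $\Z_2$, and $Q=M^{\Z_2}$ has codimension $2$. We have $N_X=N_1\oplus N_2$, where $N_1$ is a line bundle of weight $1$, $N_2$ has weight $2$, and
$$c(N_1)=1+u,\qquad c(N_2)=(1+u)^{i+1}/(1+2u).$$
The bundle $N_Y=N_1'\oplus N_2'$ has the same description, with weights $-1,-2$ and with $v$ in place of $u$.
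\end{theorem}

Each component of $M$ contains a minimum and a maximum of $\phi$, so $M$ is connected. Since $\phi$ has no critical points outside $X\cup Y$, its gradient flow gives an equivariant diffeomorphism
\begin{equation}\label{disks}
M\cong D(N_X)\cup_\varphi D(N_Y),
\end{equation}
where $\varphi\colon S(N_Y)\to S(N_X)$ is an equivariant diffeomorphism; see \cite[Section 2]{HH}. In particular, $M\setminus Y\cong N_X$ and $M\setminus X\cong N_Y$ equivariantly.

\medskip

To prove Theorem~\ref{one}, we show that the order of $\pi_1(M)$ divides the class $x^{j+1}$. As in the lemma of Olum used in \cite{LOS}, the divisibility comes from the degree of a covering. Here we read it off in the universal cover of $M$, so no reduced space appears. Theorem~\ref{two} then follows from Whitehead's theorem, just as in \cite{LOS}.

To prove Theorem~\ref{three}, we remove a tubular neighborhood of the set of \emph{all} points with nontrivial stabilizer. This set is $X\sqcup Y$ in case (A) and $Q$ in case (B). The orbit space of what remains is a smooth manifold $V$ of odd dimension whose homology lies in even degrees. Poincar\'e duality gives
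$$H^{\mathrm{even}}(V,\partial V)=0.$$
This one fact bounds the homotopy type of $V$ relative to its boundary, bounds the normal invariants, and lets us lift diffeomorphisms from $V$ to the circle bundle. The result is Proposition~\ref{fill}. We apply it once in case (A) and twice in case (B), first to $Q$ and then to $M$. When $n=3$ the manifold $V$ has dimension $5$, so ordinary surgery still applies to it.

Several ingredients are taken from earlier work. Surgery on orbit spaces relative to the boundary is a classical method in transformation groups \cite{Br2}. The bound on the neighborhoods of $X$ and $Y$ (Lemma~\ref{data}) is the first step of \cite{LOS}, and goes back to Sullivan \cite{Su} and Wang \cite{Wa}. For $V$ a cylinder, the homotopy and surgery counts in Proposition~\ref{fill} correspond to those in \cite{Wa,LOS}. A neighborhood of the $\Z_2$-stratum of a level set is also removed in \cite{LOS}. The simplification comes from counting the manifolds $V$ with a given boundary instead of the gluing maps $\varphi$, so that no isotopy or homotopy has to be extended from one stratum to the next.

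\section{Proof of Theorem~\ref{one}}

\begin{proof}[Proof of Theorem~\ref{one}]
Let $\pi\colon\wt M\to M$ be the universal cover, let $d\leq\infty$ be its degree, and put $\wt X=\pi^{-1}(X)$ and $\wt Y=\pi^{-1}(Y)$. Removing a submanifold of codimension at least $2$ does not disconnect $\wt M$. By \eqref{disks}, $\wt M\setminus\wt Y$ deformation retracts to $\wt X$, and $\wt M\setminus \wt X$ to $\wt Y$. Hence $\wt X$ and $\wt Y$ are connected, and the Thom isomorphism gives
$$H^k(\wt M,\wt Y)\cong H^k(\wt M,\wt M\setminus\wt X)\cong H^{k-2j-2}(\wt X).$$
Since $\dim(\wt Y)=2j$, the exact sequence of the pair $(\wt M,\wt Y)$ yields
\begin{equation}\label{thom}
H^{2j}(\wt M)\cong H^{2j}(\wt Y)\qquad\text{and}\qquad H^{2j+2}(\wt M)\cong H^0(\wt X)=\Z.
\end{equation}
The same holds for $M$, $X$ and $Y$, compatibly with $\pi^*$. In particular, $\pi^*$ is an isomorphism on $H^{2j+2}$.

If $d<\infty$, then $H^{2j}(Y)\to H^{2j}(\wt Y)$ is multiplication by $d$. If $d=\infty$, then $\wt Y$ is connected and noncompact, so $H^{2j}(\wt Y)=0$. By \eqref{thom}, $\pi^*x^j$ is accordingly divisible by $d$, or zero. The same is then true of $\pi^*x^{j+1}$, and hence of $x^{j+1}$. But by Theorem~\ref{LT}, $x^{j+1}$ is a generator of $H^{2j+2}(M)\cong\Z$ or twice a generator. So $d\leq2$, and $\pi_1(M)$ is abelian. As $H^1(M)=0$ and $H^2(M)$ is torsion-free, $\pi_1(M)=H_1(M)=0$.

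If $j=0$, then $Y$ is a point. Otherwise $X$ has codimension $2j+2\geq4$, and general position gives $\pi_1(Y)\cong\pi_1(M\setminus X)\cong\pi_1(M)=1$. The argument for $X$ is symmetric.
\end{proof}

\section{Proof of Theorem~\ref{two}}

A closed manifold $B$ is a \emph{homotopy complex projective space with standard Pontryagin classes} if some homotopy equivalence $B\to\CP^a$ pulls $p(\CP^a)$ back to $p(B)$.

\begin{proof}[Proof of Theorem~\ref{two}]
Represent $u$ by a map $X\to\CP^\infty$. By cellular approximation we may assume that it lands in $\CP^i$. By Theorem~\ref{LT}, it induces an isomorphism of cohomology rings which carries $c(\CP^i)$ to $c(X)$, and therefore $p(\CP^i)$ to $p(X)$. By Theorem~\ref{one} and Whitehead's theorem, it is a homotopy equivalence. The same argument applies to $Y$, and in case (A) to $M$.
\end{proof}

\section{Equivariant finiteness --- Proof of Theorem~\ref{three}}

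\subsection{Input from homotopy theory and surgery}
\
\medskip

We need two standard counting statements.

\begin{lemma}\label{count}
Let $f\colon A\to B$ be a map of simply connected spaces with homotopy fiber $F$, and let $Z$ be a finite complex. If $H^k(Z;\pi_kF)$ is finite for all $k\geq1$, then $f_*\colon[Z,A]\to[Z,B]$ is finite-to-one. This applies to every $Z$ if $f$ is a rational equivalence and the homotopy groups of $A$ and $B$ are finitely generated.
\end{lemma}

\begin{proof}
The Moore--Postnikov tower $\dots\to A_1\to A_0=B$ of $f$ consists of principal fibrations with fibers $K(\pi_kF,k)$ \cite[Theorem 4.71]{H}. Thus $H^k(Z;\pi_kF)$ acts transitively on each nonempty fiber of $[Z,A_k]\to[Z,A_{k-1}]$. For large $k$ we have $[Z,A_k]=[Z,A]$. In the situation of the last sentence, all the groups $\pi_kF$ are finite.
\end{proof}

Let $V$ be a compact manifold. Its \emph{structure set} $\cS(V)$ consists of the homotopy equivalences $g\colon V'\to V$ from compact manifolds which restrict to diffeomorphisms $\partial V'\to\partial V$. We identify $g$ with $g'\colon V''\to V$ if $g'\psi\simeq g$ relative to $\partial V'$ for some diffeomorphism $\psi\colon V'\to V''$.

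The only fact we use from surgery theory is the following: \emph{if $V$ is simply connected and $\dim(V)\geq5$, then the normal invariant}
\begin{equation}\label{normal}
\eta\colon\cS(V)\to[V/\partial V,\,G/O]
\end{equation}
\emph{is finite-to-one.} Indeed, by the surgery exact sequence relative to the boundary \cite[Chapter 10]{Wall}, the fibers of $\eta$ are the orbits of $L_{\dim(V)+1}(\Z)$. This group acts by connected sum with homotopy spheres (see also \cite{Br1}), and there are finitely many of these \cite{KM}. For closed $V$ we read $V/\partial V$ as $V$. In that case the image of $\eta(g)$ in $[V,BO]$ is, up to sign, the stable difference $(g^{-1})^*TV'-TV$.

\begin{lemma}\label{surgery}
\begin{enumerate}
\item If $V$ is simply connected, $\dim(V)\geq5$ and $H^{\mathrm{even}}(V,\partial V)=0$, then $\cS(V)$ is finite.
\item For $a\geq3$, there are finitely many diffeomorphism types of $2a$-dimensional homotopy complex projective spaces with standard Pontryagin classes.
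\end{enumerate}
\end{lemma}

\begin{proof}
The space $G/O$ is simply connected, and the homotopy fiber of $G/O\to BSO$ has finite homotopy groups. So the Pontryagin classes define a rational equivalence $G/O\to\prod_{k\geq1}K(\Z,4k)$. By Lemma~\ref{count} and \eqref{normal}, the resulting map
$$\cS(V)\to\bigoplus_{k\geq1}H^{4k}(V,\partial V)$$
is finite-to-one. In (1) its target is zero. In (2) take $V=\CP^a$. The cohomology is torsion-free, so by the Whitney formula every homotopy equivalence which preserves Pontryagin classes is sent to zero.
\end{proof}

\subsection{Free fillings}
\
\medskip

Let $S$ be a closed manifold with a free circle action, and let $Z=S/S^1$. We allow $S$ to be disconnected.

\begin{definition}
A \emph{filling} of $S$ is a compact manifold $C$ with a free circle action and an equivariant identification $\partial C=S$. Two fillings are \emph{equivalent} if there is an equivariant diffeomorphism between them which is the identity on $S$.
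\end{definition}

If $U$ is a compact $S^1$-manifold with boundary $S$, then equivalent fillings give equivariantly diffeomorphic manifolds $U\cup_SC$, by the uniqueness of equivariant collars \cite[Chapter VI]{Bre}.

\begin{lemma}\label{lift}
Let $C$ and $C'$ be fillings of $S$ with orbit spaces $V$ and $V'$, and let $\psi\colon V\to V'$ be a diffeomorphism which is the identity on $Z$. If $H^2(V,Z)=0$, then $C$ and $C'$ are equivalent.
\end{lemma}

\begin{proof}
The fiberwise isomorphisms from $C$ to $\psi^*C'$ form a principal circle bundle over $V$, and the identity of $S$ is a section over $Z$. The only obstruction to extending this section lies in $H^2(V,Z)$. A smooth extension is an equivalence of fillings.
\end{proof}

\begin{proposition}\label{fill}
Let $K$ be a simply connected finite complex such that $H_*(K)$ is free and concentrated in even degrees, and $\pi_{2k}(K)$ is finite for all $k\geq2$. Suppose that $\dim(S)$ is odd and at least $5$, and fix a homomorphism $\theta\colon H^2(K)\to H^2(Z)$. Then, up to equivalence, only finitely many fillings $C$ of $S$ admit a homotopy equivalence $h\colon C/S^1\to K$ such that $h|_Z$ induces $\theta$.
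\end{proposition}

\begin{proof}
Let $(C,h)$ be such a pair, and put $V=C/S^1$. Then $V$ is simply connected, has the same odd dimension as $S$, and has no homology or cohomology in odd degrees. Poincar\'e duality and the exact sequence of $(V,Z)$ give, in turn,
\begin{equation}\label{parity}
H^{\mathrm{even}}(V,Z)=0\qquad\text{and}\qquad H^{\mathrm{odd}}(Z)=0.
\end{equation}

Apply Lemma~\ref{count} to the map $K\to K(\pi_2K,2)$. Its fiber has homotopy groups $\pi_kK$ for $k\geq3$ and no others. The group $H^k(Z;\pi_kK)$ is finite for odd $k$ by \eqref{parity}, and for even $k\geq 4$ by hypothesis. Since $\theta$ determines the composite $Z\to K\to K(\pi_2K,2)$, the maps $h|_Z$ fall into finitely many homotopy classes. It is therefore enough to consider the pairs $(C',h')$ with $h'|_Z\simeq h|_Z$, for one fixed pair $(C,h)$.

Put $V'=C'/S^1$, and let $\bar h$ be a homotopy inverse of $h$. The restriction of $\bar hh'\colon V'\to V$ to $Z$ is homotopic to the inclusion. By homotopy extension, $\bar hh'$ is homotopic to a homotopy equivalence which is the identity on $Z$. This defines an element of $\cS(V)$, a finite set by \eqref{parity} and Lemma~\ref{surgery}(1). If two fillings give the same element, then their orbit spaces are diffeomorphic relative to $Z$. By \eqref{parity} and Lemma~\ref{lift}, they are equivalent.
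\end{proof}

The hypotheses on $K$ hold for any complex projective bundle over a homotopy complex projective space, including $\CP^a$ itself. The condition on homology follows from the Leray--Hirsch theorem. For $k\geq2$, the group $\pi_{2k}(\CP^a)\cong\pi_{2k}(S^{2a+1})$ is finite by Serre's theorem, and the exact sequence of the bundle gives the condition on homotopy groups.

\subsection{The normal bundles of the fixed components}
\
\medskip

\begin{lemma}\label{data}
For fixed $n$, there are finitely many possibilities for $N_X$ and $N_Y$, up to equivariant isomorphisms covering diffeomorphisms of the bases.
\end{lemma}

\begin{proof}
We consider $X$; the argument for $Y$ is the same. If $i\leq1$, then $X$ is a point or $S^2$. If $i=2$, then $X$ is a closed symplectic $4$-manifold with $b_2=1$ and $c_1\cdot[\omega]>0$. Such a manifold is diffeomorphic to $\CP^2$, by the theorem of Liu and Ohta--Ono based on the work of Taubes \cite{Ta,Liu,OO}. If $i\geq3$, then Theorem~\ref{two} and Lemma~\ref{surgery}(2) leave finitely many diffeomorphism types.

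Fix one of these types. There are at most two choices for $u$, and by Theorem~\ref{LT} each determines the Chern classes of the weight subbundles of $N_X$. The Chern classes define a rational equivalence $BU(r)\to\prod_{k=1}^rK(\Z,2k)$. By Lemma~\ref{count}, there are finitely many possibilities for each weight subbundle.
\end{proof}

\subsection{Semifree actions}
\
\medskip

We state this step without a symplectic structure, in a form which also applies to $Q$.

\begin{proposition}\label{semifree}
Let $E_0$ and $E_1$ be Hermitian bundles of positive rank over homotopy complex projective spaces, and let the circle act on each with a single weight, $1$ or $-1$. As $\varphi\colon S(E_1)\to S(E_0)$ ranges over all equivariant diffeomorphisms, the manifolds $D(E_0)\cup_\varphi D(E_1)$ fall into finitely many equivariant diffeomorphism classes.
\end{proposition}

\begin{proof}
Use one gluing map, if any exists, to identify $S(E_1)$ with $S(E_0)$. Each $\varphi$ then induces a self-diffeomorphism $\bar\varphi$ of $P=S(E_0)/S^1$. This is a $\CP^b$-bundle over a homotopy $\CP^a$; put $m=a+b$.

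Let $C_\varphi$ be the cylinder $S(E_0)\times[0,1]$, regarded as a filling of $S=S(E_0)\sqcup S(E_1)$ by means of the identity at one end and $\varphi$ at the other. Attaching $D(E_0)\sqcup D(E_1)$ to $C_\varphi$ gives $D(E_0)\cup_\varphi D(E_1)$. So it suffices to show that the $C_\varphi$ fall into finitely many equivalence classes.

If $m\leq1$, then $P$ is a point or $S^2$, and there are at most two isotopy classes of maps $\bar\varphi$ \cite{Sm}. Isotopic maps give orbit spaces which are diffeomorphic relative to the boundary. Since $H^2(P\times[0,1],P\times\{0,1\})=H^1(P)=0$, Lemma~\ref{lift} finishes this case.

If $m\geq2$, we apply Proposition~\ref{fill} with $K=P$ and with $h$ the projection $P\times[0,1]\to P$. The restriction of $h$ to the boundary is $\mathrm{id}\sqcup\bar\varphi$. It remains to see that only finitely many automorphisms $\bar\varphi^*$ of $H^2(P)$ occur. This is clear if $a=0$ or $b=0$, since $H^2(P)$ is then cyclic. Otherwise $H^2(P)$ has a basis consisting of a generator $w$ from the base and the Euler class $e$ of $S(E_0)\to P$. Here $w^m=0$, while $w^ae^b$ generates $H^{2m}(P)$. Thus $z\mapsto\langle z^m,[P]\rangle$ is a nonzero homogeneous polynomial on $H^2(P)\cong\Z^2$, and it vanishes on only finitely many lines. The class $\bar\varphi^*w$ is a primitive vector on one of these lines, and $\bar\varphi^*e=e$ by equivariance. This leaves finitely many choices for $\bar\varphi^*$.
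\end{proof}

\begin{proof}[Proof of Theorem~\ref{three} in case {\rm(A)}]
By Lemma~\ref{data}, we may fix $N_X$ and $N_Y$. By Theorem~\ref{two}, Proposition~\ref{semifree} applies to \eqref{disks}.
\end{proof}

\subsection{Non-semifree actions}
\
\medskip

\begin{proof}[Proof of Theorem~\ref{three} in case {\rm(B)}]
Here $n=2i+1\geq3$. We bound the possibilities for $Q$, for its normal bundle, and for its complement.

{\bf Step 1}: the submanifold $Q$. Taking $\Z_2$-fixed points in \eqref{disks} gives
$$Q\cong D(N_2)\cup D(N_2').$$
The circle $S^1/\Z_2$ acts on $N_2$ and $N_2'$ with weights $1$ and $-1$. By Lemma~\ref{data} and Proposition~\ref{semifree}, $Q$ has finitely many possible equivariant diffeomorphism types. Fix one of them.

{\bf Step 2}: a tubular neighborhood of $Q$. The normal bundle $N_Q$ is an equivariant complex line bundle. Its restrictions $N_1$ and $N_1'$ to the two fixed components have weight $\pm1$, and their first Chern classes are generators. So there are finitely many possibilities for these restrictions.

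They determine $N_Q$. Indeed, let $L$ be the quotient of two equivariant line bundles on $Q$ with isomorphic restrictions to $X\sqcup Y$. Then $L$ is equivariantly trivial over $X\sqcup Y$, and hence over $D(N_2)$ and over $D(N_2')$. The transition function is an invariant map $S(N_2)\to\C^*$. It has an invariant logarithm, because the projective bundle $S(N_2)/S^1$ is simply connected. So $L$ is equivariantly trivial.

We may therefore fix the $S^1$-manifold $U=D(N_Q)$. Then $M\cong U\cup_SC$, where $S=\partial U$ and $C$ is a filling of $S$.

{\bf Step 3}: the filling $C$. Since $Y\subset Q$, the identification $M\setminus Y\cong N_1\oplus N_2$ gives
$$M\setminus Q\cong(N_1\oplus N_2)\setminus N_2.$$
This space equivariantly deformation retracts to $S(N_1)$, and also to $C$. Hence $C/S^1\simeq X\simeq\CP^i$, and the Euler class of $C\to C/S^1$ corresponds to the generator $\pm c_1(N_1)=\pm u$. Choose a homotopy equivalence $h\colon C/S^1\to\CP^i$ which pulls the standard generator back to this Euler class. The restriction of $h$ to $S/S^1$ then pulls the standard generator back to the Euler class of $S\to S/S^1$, which depends only on $U$. Since $\dim(S)=2n-1\geq5$, Proposition~\ref{fill} with $K=\CP^i$ leaves finitely many possibilities for $C$, and hence for $M$.
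\end{proof}

\section{Discussion and a question}

The symplectic form enters the proofs in three places: Theorem~\ref{LT}, the decomposition \eqref{disks}, and the recognition of a $4$-dimensional fixed component in Lemma~\ref{data}. The other steps apply to any smooth action which has such a decomposition and the same cohomological data.

Li, Olbermann and Stanley ask whether Examples (A) and (B) are the only manifolds satisfying Assumption~\ref{ass}, up to equivariant diffeomorphism or even symplectomorphism. Our argument does not decide this. For instance, it does not exclude changing the orbit space $V$ by a connected sum with an exotic sphere. A related recent result is that of Zhou \cite{Z}, who recognizes the homotopy type of $\CP^n$ from a Gromov--Witten invariant, without any group action. The diffeomorphism type is left open there as well.

\end{document}
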